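\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dom}{\Lambda^*}

\title{A Short Proof of the Characterization of Position-Threshold Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns elections in which the alternatives lie on a line and every ballot is an interval. \citet{Lede25} proved that position-threshold rules are exactly the voting rules for this setting that satisfy robustness, anonymity, unanimity, reinforcement, and right-biased continuity. We give a short and elementary proof of this theorem. The idea is to ask, for each alternative separately, whether the winner lies weakly to its left. By robustness, the answer depends only on the number of voters and on two counts of endpoints. By reinforcement and continuity, it is given by a linear inequality, whose weight we obtain as a supremum and whose threshold we obtain as an infimum. The proof needs neither Moulin's characterization of phantom median rules nor any result from convex geometry.
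\end{abstract}

\section{Introduction}

Many collective decisions, such as fixing a date or a budget, are choices of a point on a line. This structure is valuable to social choice theory. On unrestricted preferences, strategyproofness leads to impossibility results \citep{Gibb73,Satt75}, whereas single-peaked preferences \citep{Blac48} admit the median rule and the phantom median rules of \citet{Moul80}.

These rules ask each voter for one alternative. \citet{Lede25} lets voters name an interval instead and extends phantom median rules to \emph{position-threshold rules}. His main theorem characterizes this class by five axioms. The two principal ones are robustness, which limits the effect of shortening an interval, and reinforcement, which says that merging two electorates with a common winner preserves that winner.

The original proof is long. It applies Moulin's theorem to singleton ballots for each electorate and passes to a limit to obtain thresholds that work for all electorates. It then extends the rule to rational vectors with one coordinate per interval, separates the closures of the winning regions by hyperplanes, determines the coefficients of these hyperplanes, and shows that only those between adjacent alternatives matter. Altogether, it takes nine lemmas and a concluding argument about ties.

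\paragraph{Contribution.} We prove the same theorem (Theorem~\ref{thm:main}) directly from the definitions. Rather than describing the profiles at which an alternative $k$ wins, we describe those at which the winner is weakly left of $k$. Robustness implies that this event is monotone in two numbers, namely how many left endpoints and how many right endpoints are weakly left of $k$ (Lemma~\ref{lem:counts}). Reinforcement implies that both the event and its complement are preserved when profiles are added (Lemma~\ref{lem:sums}). What remains is a problem about pairs of integers, which a one-line elimination solves (Lemma~\ref{lem:threshold}). The compatibility of weights and thresholds needs no separate analysis, because a winner that is weakly left of $k$ is also weakly left of $k+1$.

\paragraph{Related work.} The model, the axioms, and the theorem are due to \citet{Lede25}, and we know of no other proof of his result. Our check that position-threshold rules satisfy the axioms is a condensed form of his. Two ingredients of our converse also have counterparts in his appendix: he shows that the hyperplane between two adjacent alternatives distinguishes only three kinds of intervals, and he moves all ballots onto two adjacent alternatives when he settles ties. We make this reduction at the outset and for the rule itself, which is what removes the geometry.

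Splitting a choice on a line into binary decisions is a classical idea for single-peaked preferences. It underlies the generalized median voter schemes of \citet{BGS93} and the voting by issues of \citet{NePu07}. \citet{JLPV24} use it for single peaks and variable electorates, where they characterize the anonymous, strategyproof, and reinforcing rules by thresholds that do not depend on the number of voters. For a fixed electorate, \citet{Moul84} and \citet{Berg98} study voters whose best alternatives form an interval, and \citet{Yu26} studies rules whose outcome is an interval as well.

Finally, deriving linear inequalities from reinforcement and continuity goes back to \citet{Smit73} and \citet{Youn75}; see also \citet{Myer95}. Our comparison of equally large profiles is in the spirit of the trading arguments of \citet{TaZw92}, and our choice of the weight is a planar separation argument, carried out by one step of Fourier--Motzkin elimination. None of the results of these papers is used below.

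\section{The Model}

Let $A=\{1,\dots,m\}$ with $m\geq 2$ be the set of alternatives, ordered from left to right. (Our alternative $k$ is $x_k$ in \citet{Lede25}.) An \emph{interval} is a set $[\ell,r]=\{k\in A\colon \ell\leq k\leq r\}$ with $\ell,r\in A$ and $\ell\leq r$. It has a left endpoint $\ell$ and a right endpoint $r$, which we treat as two objects even if $\ell=r$. A \emph{profile} $\I$ assigns an interval $I_i=[\ell_i,r_i]$ to each voter $i$ of a finite, non-empty subset of $\mathbb{N}=\{1,2,\dots\}$. We write $n_\I$ for its number of voters and $\dom$ for the set of all profiles. A \emph{voting rule} is a function $f\colon\dom\to A$.

\subsection{Robustness}

The first axiom describes what may happen when a voter shortens an interval at one end.

\begin{definition}[Robustness]
A voting rule $f$ is \emph{robust} if the following holds whenever $\I'$ arises from $\I$ by changing one voter's interval $[\ell,r]$ with $\ell<r$.
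\begin{enumerate}[label=(\roman*)]
\item If the new interval is $[\ell+1,r]$, then $f(\I')=f(\I)$ or $(f(\I),f(\I'))=(\ell,\ell+1)$.
\item If the new interval is $[\ell,r-1]$, then $f(\I')=f(\I)$ or $(f(\I),f(\I'))=(r,r-1)$.
\end{enumerate}
\end{definition}

A \emph{step} moves one endpoint of one voter to an adjacent alternative, in such a way that the result is again a profile. We use robustness only in the following form.

\begin{proposition}\label{prop:steps}
A voting rule is robust if and only if, whenever an endpoint steps from $j$ to $j'$, the winner either stays the same or moves from $j$ to $j'$.
\end{proposition}
\begin{proof}
For steps that shorten an interval, this is the definition. Every other step is the reverse of such a step, and the condition holds for a step exactly if it holds for its reverse.
\end{proof}

\subsection{Further axioms}

For profiles $\I$ and $\J$ with disjoint sets of voters, $\I+\J$ is their union, and $\lambda\I$ is a union of $\lambda\in\mathbb{N}$ copies of $\I$. All rules considered below are anonymous, so we rename voters without comment when forming sums. The remaining axioms for a voting rule $f$ are as follows.

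\paragraph{Unanimity.} If every voter in $\I$ reports $\{k\}$, then $f(\I)=k$.

\paragraph{Anonymity.} Renaming the voters by a bijection of $\mathbb{N}$ does not change the winner.

\paragraph{Reinforcement.} If $f(\I)=f(\J)$, then $f(\I+\J)=f(\I)$.

\paragraph{Right-biased continuity.} For all profiles $\I$ and $\J$:
\begin{enumerate}[label=(C\arabic*)]
\item If $f(\J)\leq f(\I)$, then $f(\lambda\I+\J)=f(\I)$ for some $\lambda\in\mathbb{N}$.
\item If $f(\I)<f(\J)$, then $f(\I)\leq f(\lambda\I+\J)\leq j$ for some $\lambda\in\mathbb{N}$ and some alternative $j$ that belongs to an interval in $\I$.
\end{enumerate}

\subsection{Position-Threshold Rules}

Given a \emph{weight vector} $\alpha\in[0,1]^m$, the position of an interval $[\ell,r]$ at an alternative $k$ is $1$ if $r\leq k$, $\alpha_k$ if $\ell\leq k<r$, and $0$ if $k<\ell$. The \emph{collective position} $\Pi_\alpha(\I,k)$ is the sum of these numbers over all voters. In terms of the endpoint counts
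\[
L_k(\I)=|\{i\colon \ell_i\leq k\}|\qquad\text{and}\qquad R_k(\I)=|\{i\colon r_i\leq k\}|,
\]
this reads
\[
\Pi_\alpha(\I,k)=\alpha_kL_k(\I)+(1-\alpha_k)R_k(\I).
\]
A \emph{threshold vector} is a vector $\theta\in(0,1)^m$ with $\theta_1\geq\dots\geq\theta_m$. The vectors $\alpha$ and $\theta$ are \emph{compatible} if $\Pi_\alpha(\I,k)\geq\theta_kn_\I$ implies $\Pi_\alpha(\I,k+1)\geq\theta_{k+1}n_\I$ for every profile $\I$ and every $k<m$.

\begin{definition}[Position-threshold rules]
A voting rule $f$ is a \emph{position-threshold rule} if, for some weight vector $\alpha$ and some compatible threshold vector $\theta$,
\[
f(\I)=\min\{k\in A\colon \Pi_\alpha(\I,k)\geq\theta_kn_\I\}\qquad\text{for all }\I\in\dom.
\]
\end{definition}

The minimum exists because $\Pi_\alpha(\I,m)=n_\I$.\footnote{\citet{Lede25} imposes compatibility in the text preceding his displayed definition and uses it in his proof. It cannot be omitted: for $\alpha=(1,0,0)$ and $\theta=(\frac12,\frac12,\frac12)$, the formula selects $1$ if a lone voter reports $[1,3]$ but $3$ if this voter reports $[2,3]$, which violates robustness.}

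\section{Results}

We now state the characterization and prove it in full.

\begin{theorem}[\citealp{Lede25}]\label{thm:main}
The position-threshold rules are precisely the voting rules on $\dom$ that satisfy robustness, anonymity, unanimity, reinforcement, and right-biased continuity.
\end{theorem}

Both directions rest on the equivalence
\begin{equation}\label{eq:cut}
f(\I)\leq k\quad\iff\quad\Pi_\alpha(\I,k)\geq\theta_kn_\I\qquad\text{for all }\I\in\dom\text{ and }k\in A.
\end{equation}
In Section~\ref{sec:axioms}, we deduce the axioms from \eqref{eq:cut}. In Section~\ref{sec:derivation}, we deduce \eqref{eq:cut} from the axioms.

\subsection{Position-Threshold Rules Satisfy the Axioms}\label{sec:axioms}

\begin{lemma}\label{lem:axioms}
All five axioms hold for every position-threshold rule.
\end{lemma}
\begin{proof}
Let $f$ be given by compatible vectors $\alpha$ and $\theta$. Compatibility yields \eqref{eq:cut}. Put $s_k(\I)=\Pi_\alpha(\I,k)-\theta_kn_\I$ for $k\in A$ and $s_0(\I)=-n_\I$. Each $s_k$ is additive in the profile, and $f(\I)=k$ if and only if $s_{k-1}(\I)<0\leq s_k(\I)$. Anonymity, unanimity, and reinforcement are immediate from this.

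For robustness, let $\I'$ arise from $\I$ by a step from $j$ to $j+1$; steps to the left are the reverses of such steps. Then $s_j(\I')\leq s_j(\I)$, and $s_k(\I')=s_k(\I)$ for $k\neq j$. By \eqref{eq:cut}, we have $f(\I)\leq f(\I')$, and $f(\I)\leq k<f(\I')$ is possible only for $k=j$. So the winner stays the same or moves from $j$ to $j+1$, as Proposition~\ref{prop:steps} requires.

For continuity, let $k=f(\I)$ and let $j$ be the largest right endpoint in $\I$. Then $s_{k-1}(\I)<0$ and $s_j(\I)=(1-\theta_j)n_\I>0$. For large $\lambda$, both signs persist in $\lambda\I+\J$, so $k\leq f(\lambda\I+\J)\leq j$. This gives (C2). If $f(\J)\leq k$, then $s_k$ is non-negative at $\I$ and at $\J$, so also $f(\lambda\I+\J)\leq k$. This gives (C1).
\end{proof}

\subsection{From the Axioms to Weights and Thresholds}\label{sec:derivation}

Let $f$ satisfy the five axioms. For the next three lemmas, fix an alternative $k<m$ and write $L=L_k$ and $R=R_k$. We call a profile $\I$ \emph{low} if $f(\I)\leq k$ and \emph{high} otherwise. The first lemma extracts the information contained in robustness.

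\begin{lemma}\label{lem:counts}
Suppose that $n_\I=n_\J$, $L(\I)\leq L(\J)$, and $R(\I)\leq R(\J)$. If $\I$ is low, then so is $\J$.
\end{lemma}
\begin{proof}
By anonymity, we may number the voters of each profile $1,2,\dots$ so that those with $r_i\leq k$ come first, followed by those with $\ell_i\leq k<r_i$. In either profile, $\ell_i\leq k$ now holds exactly for the first $L$ voters, and $r_i\leq k$ exactly for the first $R$ voters. Hence, every endpoint that is at most $k$ in $\I$ is also at most $k$ in $\J$.

Turn $\I$ into $\J$ by steps: for each voter, first extend the old interval to the smallest interval containing the old and the new one, and then shorten it to the new one. Every endpoint travels monotonically from its old to its new value, so none steps from $k$ to $k+1$. By Proposition~\ref{prop:steps}, the winner moves only between adjacent alternatives and never from $k$ to $k+1$. It therefore remains at most $k$.
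\end{proof}

Reinforcement speaks only about profiles with the same winner, while two low profiles may have different winners. The next lemma closes this gap.

\begin{lemma}\label{lem:sums}
A sum of two low profiles is low, and a sum of two high profiles is high.
\end{lemma}
\begin{proof}
Obtain $\I^*$ from a profile $\I$ by replacing each endpoint that is at most $k$ with $k$ and each other endpoint with $k+1$. This preserves $L$ and $R$, so by Lemma~\ref{lem:counts}, $\I^*$ is low if and only if $\I$ is low. Moreover, we can reach $\I^*$ from the profile in which everybody reports $\{k\}$ by steps from $k$ to $k+1$, moving right endpoints first. Unanimity and Proposition~\ref{prop:steps} thus give $f(\I^*)\in\{k,k+1\}$. So $f(\I^*)=k$ if $\I$ is low and $f(\I^*)=k+1$ if $\I$ is high.

If $\I$ and $\J$ are both low or both high, then $f(\I^*)=f(\J^*)$. By reinforcement, this alternative also wins at $\I^*+\J^*=(\I+\J)^*$, and the claim follows.
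\end{proof}

We can now construct the weight and the threshold of $k$.

\begin{lemma}\label{lem:threshold}
There are $\alpha_k\in[0,1]$ and $\theta_k\in(0,1)$ such that a profile $\I$ is low if and only if $\alpha_kL(\I)+(1-\alpha_k)R(\I)\geq\theta_kn_\I$.
\end{lemma}
\begin{proof}
\textbf{Step 1: The weight.} Consider the set of integer pairs
\[
D=\bigl\{\bigl(L(\I)-L(\J),\,R(\I)-R(\J)\bigr)\colon \I\text{ is low, }\J\text{ is high, and }n_\I=n_\J\bigr\}.
\]
Each element of $D$ has a positive coordinate by Lemma~\ref{lem:counts}, and $D$ is closed under addition by Lemma~\ref{lem:sums}. We look for $\alpha_k\in[0,1]$ with
\begin{equation}\label{eq:weight}
\alpha_kp+(1-\alpha_k)q\geq 0\qquad\text{for all }(p,q)\in D.
\end{equation}
Pairs without a negative coordinate impose no constraint. Every other pair in $D$ has the form $(a,-b)$ or $(-c,d)$ with positive integers $a,b,c,d$. The first kind requires $\alpha_k\geq\frac{b}{a+b}$, and the second kind requires $\alpha_k\leq\frac{d}{c+d}$. For any two such pairs,
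\[
c\cdot(a,-b)+a\cdot(-c,d)=(0,\,ad-bc)\in D.
\]
Hence $ad>bc$, that is, $\frac{b}{a+b}<\frac{d}{c+d}$. So every lower bound is below every upper bound, and all bounds lie in $(0,1)$. We obtain \eqref{eq:weight} by letting $\alpha_k$ be the supremum of the lower bounds, or $0$ if there are none.
\medskip

\textbf{Step 2: The threshold.} Put $P(\I)=\alpha_kL(\I)+(1-\alpha_k)R(\I)$. If $\I$ is low and $\J$ is high, then $n_\J\I$ is low and $n_\I\J$ is high by Lemma~\ref{lem:sums}. These two profiles have equally many voters, so \eqref{eq:weight} gives $P(\I)/n_\I\geq P(\J)/n_\J$. Low profiles exist by unanimity, and we define
\[
\theta_k=\inf\{P(\I)/n_\I\colon \I\text{ is low}\}\in[0,1].
\]
The additive function $s(\I)=P(\I)-\theta_kn_\I$ is then non-negative at low profiles and non-positive at high profiles.
\medskip

\textbf{Step 3: Ties.} Let $\mathcal{E}$ and $\mathcal{F}$ be profiles with a single voter, who reports $\{k\}$ and $\{k+1\}$, respectively. Then $f(\mathcal{E})=k$, $f(\mathcal{F})=k+1$, $s(\mathcal{E})=1-\theta_k$, and $s(\mathcal{F})=-\theta_k$. By (C2), some profile $\lambda\mathcal{E}+\mathcal{F}$ is low, so $\theta_k\leq\frac{\lambda}{\lambda+1}<1$. Next, let $\J$ be any high profile. By (C1), some profile $\lambda\J+\mathcal{E}$ is high, so $\lambda s(\J)+(1-\theta_k)\leq 0$ and thus $s(\J)<0$. Therefore, a profile is low exactly if $s$ is non-negative at it. The case $\J=\mathcal{F}$ shows that $\theta_k>0$.
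\end{proof}

It remains to put the alternatives together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:axioms}. For the other, let $f$ satisfy the axioms, take $\alpha_k$ and $\theta_k$ from Lemma~\ref{lem:threshold} for every $k<m$, and set $\alpha_m=\alpha_{m-1}$ and $\theta_m=\theta_{m-1}$. Then \eqref{eq:cut} holds: for $k<m$ this is the lemma, and for $k=m$ both sides are always true. Consequently, $f(\I)$ is the least $k$ with $\Pi_\alpha(\I,k)\geq\theta_kn_\I$. The compatibility condition holds because $f(\I)\leq k$ implies $f(\I)\leq k+1$.

Finally, suppose that $\theta_k<\theta_{k+1}$ for some $k\leq m-2$. Choose positive integers $a<n$ with $\theta_k<a/n<\theta_{k+1}$, and let $a$ voters report $\{1\}$ and $n-a$ voters report $\{m\}$. The collective position is $a$ at both $k$ and $k+1$, contradicting the compatibility condition. So $\theta_1\geq\dots\geq\theta_m$, and $f$ is a position-threshold rule.
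\end{proof}

\begin{remark}
The proof uses less than the theorem assumes. In Section~\ref{sec:derivation}, reinforcement is applied only to pairs of profiles whose intervals all lie in one set $\{k,k+1\}$. Continuity is applied only when the added profile consists of one voter who reports one alternative. Theorem~\ref{thm:main} hence remains true if the two axioms are restricted to these cases.
\end{remark}

\begin{remark}
Continuity enters the derivation only in Step~3. Thus, for every rule $f$ that satisfies the other four axioms and every $k<m$, there are $\alpha_k,\theta_k\in[0,1]$ such that $f(\I)\leq k$ if $\Pi_\alpha(\I,k)>\theta_kn_\I$, and $f(\I)>k$ if $\Pi_\alpha(\I,k)<\theta_kn_\I$.
\end{remark}

\section{Conclusion}

We have given an elementary proof of Lederer's characterization of position-threshold rules, in which the main axioms have separate roles. Robustness reduces a voting rule to $m-1$ binary decisions, each monotone in two endpoint counts. Reinforcement makes each decision linear, and right-biased continuity settles the case of equality. Since the last axiom is confined to a single step, the same approach may help to describe all tie-breaking schemes that the other four axioms allow.

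\end{document}
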